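\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Hb}{H_{\bullet}}
\newcommand{\Hw}{H_{\circ}}
\newcommand{\Conn}{\mathsf{C}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Genus distributions of bicolored maps with arbitrary degrees and large Betti number are unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\newpage

\noindent{\bf Abstract.}
Consider the connected bicolored maps with prescribed black and white vertex degrees, or equivalently with prescribed face lengths and white vertex degrees. Bai and Chen (2024) conjectured that their numbers, listed by genus, always form a unimodal and log-concave sequence. This was known for one face and for certain types with two faces. In this paper, we prove the unimodality for all degree distributions whose first Betti number $\beta$ exceeds an absolute constant. We also determine the distribution asymptotically, locate its peak, and prove the log-concavity on a range of genera that contains all but a fraction $\beta^{-D}$ of the maps, for any fixed $D$. The proof combines group characters with a switching argument that reaches down to genus zero.

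\section{Introduction}

A map is a drawing of a connected graph, possibly with loops and parallel edges, on a closed orientable surface which it cuts into discs, called faces. It is bicolored if its vertices are painted black and white so that the two ends of each edge have different colors. Ordinary maps correspond to the bicolored maps whose white vertices all have degree two.

When the edges are labeled by $[n]=\{1,\ldots,n\}$, the cyclic orders around the black and the white vertices define permutations $\gamma$ and $\alpha$ in the symmetric group $\mathfrak{S}_n$. The faces are the cycles of $\alpha\gamma$, and connectedness means that $\langle\alpha,\gamma\rangle$ is transitive~\cite{LZ}. Writing $\kappa(\pi)$ for the number of cycles of $\pi$, the genus $g$ is given by
\[
\kappa(\alpha)+\kappa(\gamma)+\kappa(\alpha\gamma)-n=2-2g .
\]

For $\lambda\vdash n$, let $\ell(\lambda)$ be its number of parts and $\mathcal{C}_\lambda$ the corresponding conjugacy class. Given $\eta,\mu\vdash n$, let $B^g(\eta,\mu)$ be the number of transitive pairs $(\gamma,\alpha)\in\mathcal{C}_\eta\times\mathcal{C}_\mu$ of genus $g$. All the underlying graphs have the same first Betti number
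\[
\beta=n-\ell(\eta)-\ell(\mu)+1,
\]
and a map of genus $g$ has $k=\beta+1-2g$ faces. The genus distribution polynomial is
\[
P^{\bullet}_{\eta,\mu}(x)=\frac{1}{|\mathcal{C}_\eta|\,|\mathcal{C}_\mu|}\sum_{g\ge0}B^g(\eta,\mu)\,x^{\beta+1-2g}.
\]
The three permutations play symmetric roles, so $\eta$ can also be read as a list of face lengths. The terms one-face and two-face refer to this reading. In our statements and proofs, a face is always a cycle of the permutation whose type is not prescribed.

The one-face case $\ell(\eta)=1$ was studied by Harer and Zagier~\cite{HZ}, Jackson~\cite{Jackson} and Zagier~\cite{Zagier}. Stanley~\cite{Stanley} proved that the polynomial then has only imaginary zeros, so that $B^0,B^1,\ldots$ is log-concave. Bai and Chen~\cite{BC} did the same for $\eta=[p,n-p]$ with $p\le n-p$, when all parts of $\mu$ exceed $p$ or $\mu=\eta$. They conjectured~\cite[Conjecture 4.7]{BC} that the non-zero numbers $B^g(\eta,\mu)$ form a unimodal and log-concave sequence for all $\eta$ and $\mu$. This is an analogue, for a fixed degree distribution, of the conjecture of Gross, Robbins and Tucker~\cite{GRT} on the embeddings of a fixed graph. Mohar~\cite{Mohar} disproved the latter and conjectured that unimodality survives.

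A second line of work treats $\alpha\gamma$ as a random permutation. Following Pippenger and Schleich~\cite{PS}, Gamburd~\cite{Gamburd} and Chmutov and Pittel~\cite{CP} showed that it is nearly uniform in its parity class when $\mu=[2^{n/2}]$ and the parts of $\eta$ are at least three. The paper~\cite{CP} deduces a local limit theorem in a window of width $O(\sqrt{\log n})$. See Budzinski, Curien and Petri~\cite{BCP} and Teyssier and Th\'evenin~\cite{TT} for extensions, and Campion Loth and Rattan~\cite{CLR} for the mean. These results do not give unimodality, for two reasons. First, they cannot compare consecutive terms in the tail, which comprises almost all genera. Second, if $\eta$ and $\mu$ have many parts equal to one or two, then $\alpha\gamma$ can be far from uniform and transitivity can be exponentially unlikely.

Our results hold for arbitrary $\eta$ and $\mu$, and the only hypothesis is that $\beta$ is large. Throughout, we write
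\[
L=\log\beta,\qquad p_k=[x^k]\,P^{\bullet}_{\eta,\mu}(x)\big/P^{\bullet}_{\eta,\mu}(1).
\]
\begin{itemize}
\item There is an absolute constant $\beta_0$ such that the whole sequence $B^0(\eta,\mu)$, $B^1(\eta,\mu),\ldots$ is unimodal whenever $\beta\ge\beta_0$. Its peak is at $g=(\beta-L)/2+O(1)$ (Theorem~\ref{thm:unimodal}).
\item For any fixed $A$ and large $\beta$, the sequence is strictly log-concave at all terms with at most $AL$ faces (Theorem~\ref{thm:logconcave}).
\item In that range, $p_k$ is a Poisson weight times a slowly varying factor (Theorem~\ref{thm:asymptotic}).
\end{itemize}
We do not settle the conjecture in full. The case $\beta<\beta_0$ remains open, and so does log-concavity in the tail.

Our approach is to pass to kernels, as in Wright~\cite{Wright}, and to observe that the kernel obeys one monotonicity rule whatever the degrees are. Everything else is deduced from that rule. The use of characters follows~\cite{Gamburd,CP}, and the extraction of coefficients is of the kind used by Hwang~\cite{Hwang} for Stirling numbers. The tail is handled by the switching method of McKay~\cite{McKay}, with a switching weighted by the inverse length of a face.

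The rest of the paper has the following plan. Section~\ref{sec2} contains the character estimate. In Section~\ref{sec3}, we introduce kernel ensembles and count the maps with $O(L)$ faces. In Section~\ref{sec4}, we prove log-concavity in that range, monotonicity beyond it, and unimodality. Two estimates for random matchings are proved in the appendix.

\section{Group characters}\label{sec2}

Let $\chi^\lambda$ be the irreducible character of $\mathfrak{S}_N$ indexed by $\lambda\vdash N$, and $f^\lambda$ its degree. Write $c(u)$ and $h(u)$ for the content and the hook length of a cell $u$. Then (see~\cite[Chapter 7]{EC2})
\begin{equation}\label{eq:expansion}
x^{\kappa(\pi)}=\sum_{\lambda\vdash N}\mathfrak{m}_{\lambda,x}\,\chi^\lambda(\pi),
\qquad \mathfrak{m}_{\lambda,x}=\prod_{u\in\lambda}\frac{x+c(u)}{h(u)} .
\end{equation}
We need three known bounds.

\begin{theorem}\label{thm:known}
The following hold as $N\to\infty$.
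\begin{itemize}
\item[(a)] {\rm(Larsen--Shalev~\cite[Theorem 1.2]{LaS})} Fix $q$. If $\pi$ has at most $N^{o(1)}$ cycles of length less than $q$, then $|\chi^\lambda(\pi)|\le(f^\lambda)^{1/q+o(1)}$, uniformly in $\lambda$.
\item[(b)] {\rm(Liebeck--Shalev~\cite{LiS})} For fixed $s>0$, the sum $\sum_{\lambda\vdash N}(f^\lambda)^{-s}$ is bounded.
\item[(c)] {\rm(see Ellis--Friedgut--Pilpel~\cite{EFP})} Fix $j$. If the first row and the first column of $\lambda$ are both shorter than $N-j$, then $f^\lambda\ge E_jN^{j+1}$, where $E_j>0$ depends only on $j$.
\end{itemize}
\end{theorem}

From now on, $R\ge1$ is a fixed number and $r=|x|$. Implied constants may depend on $R$, but never on the partitions or on the ensembles defined below.

\begin{lemma}\label{lem:char}
Let $\sigma,\pi\in\mathfrak{S}_N$, where all cycles of $\sigma$ have length at least three and $\pi$ has $y$ fixed points. Let $\tau$ be uniform in $\mathfrak{S}_N$. If $y\le\log^2(2N)$, then for complex $x$ with $r\le R$,
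\begin{equation}\label{eq:char}
\EE\,x^{\kappa(\tau\sigma\tau^{-1}\pi)}=\binom{x+N-1}{N}+\sgn(\sigma\pi)\binom{x}{N}+O(N^{r-8/7}).
\end{equation}
For every $y$, we have $\EE\,R^{\kappa(\tau\sigma\tau^{-1}\pi)}=O(R^yN^{R-1})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:expansion}, the expectation equals $\sum_\lambda\mathfrak{m}_{\lambda,x}\chi^\lambda(\sigma)\chi^\lambda(\pi)/f^\lambda$. The shapes $(N)$ and $(1^N)$ give the two main terms. For large $N$, Theorem~\ref{thm:known}(a) yields
\[
|\chi^\lambda(\sigma)\chi^\lambda(\pi)|/f^\lambda\le(f^\lambda)^{-1/7}.
\]
Orthogonality in~\eqref{eq:expansion} gives $\sum_\lambda|\mathfrak{m}_{\lambda,x}|^2=\binom{r^2+N-1}{N}=O(N^{R^2})$. So, by Theorem~\ref{thm:known}(b) with $s=1/14$, the shapes with $f^\lambda>N^{14(R^2+2)}$ contribute $O(N^{-2})$.

By Theorem~\ref{thm:known}(c), each remaining shape has a row or a column of length $N'=N-O(1)$, so there are boundedly many of them. The cells of that row or column contribute at most $\prod_{i=1}^{N'}(r+i-1)/i=O(N^{r-1})$ to $|\mathfrak{m}_{\lambda,x}|$, and the other cells contribute a bounded factor. Since $f^\lambda\ge N-1$ for these shapes,~\eqref{eq:char} follows.

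For the last assertion, multiply $\pi$ by at most $y$ transpositions to remove its fixed points. This changes the number of cycles of the product by at most $y$, and~\eqref{eq:char} then applies.
\end{proof}

\section{Enumeration of bicolored maps with few faces}\label{sec3}

Let $H=\Hb\sqcup\Hw$ be a set of black and white half-edges, of even size $m$. Let $\sigma$ be a permutation of $H$ that preserves colors and has all its cycles of length at least three. A perfect matching $\iota$ of $H$, viewed as an involution, defines a possibly disconnected map. Its vertices are the cycles of $\sigma$, its edges are the pairs of $\iota$, and its faces are the cycles of $\phi=\sigma\iota$. Let $K=\kappa(\phi)$, and put $\beta=m/2-\kappa(\sigma)+1$. Then
\[
2\beta\le m\le6\beta,\qquad K\equiv\beta+1\pmod 2,
\]
where the congruence comes from the sign of $\phi$.

An edge is \emph{mixed} if its two half-edges have different colors. If $a$ and $b$ lie in different edges, the \emph{switch} of $a$ and $b$ replaces the edges $\{a,\iota a\},\{b,\iota b\}$ by $\{a,\iota b\},\{b,\iota a\}$. In other words, it conjugates $\iota$ by $(a\;b)$. The switch is \emph{admissible} unless both edges are mixed and $a,b$ have different colors.

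A \emph{kernel ensemble} is a probability measure $\PP$ on the perfect matchings of $H$ such that
\begin{equation}\label{eq:rule}
\PP(\iota')\ge\PP(\iota)\quad\text{whenever $\iota'$ arises from $\iota$ by an admissible switch.}
\end{equation}
A switch of two half-edges of the same color and its inverse are both admissible. Hence $\PP$ is invariant under all color-preserving permutations of $H$. We name the colors so that
\[
N:=|\Hb|\ \ge\ M:=|\Hw|,
\]
and we denote by $\Conn$ the event that the map is connected.

\begin{lemma}\label{lem:kernel}
If $\beta\ge2$, then $\sum_kp_kx^k$ is a convex combination of the polynomials $\EE[x^K\mid\Conn]$ of kernel ensembles with the same $\beta$.
\end{lemma}

\begin{proof}
Take black vertices of degrees $\eta_i$ and white vertices of degrees $\mu_j$, with labeled and cyclically ordered half-edges. A \emph{gluing} is a bijection between the black and the white half-edges. Each pair $(\gamma,\alpha)$ with a fixed $\gamma$ comes from the same number of gluings, so $p_k$ is the proportion of connected gluings that have $k$ faces.

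In a connected gluing, repeatedly delete vertices of degree one. Let $H$ be the set of surviving half-edges at the vertices that still have degree at least three, and let $\sigma$ be their induced cyclic order. What survives is a union of paths joining the elements of $H$ in pairs, and these pairs form a matching $\iota$. Neither the number of faces nor the Betti number has changed.

Fix $H$. For any matching $\iota$ of $H$, let $w(\iota)$ count the gluings which consist of paths joining the pairs of $\iota$, together with pendant trees. Here the paths have disjoint interiors that avoid the vertices of $H$. Such a gluing is connected exactly when $(\sigma,\iota)$ is. It therefore suffices to show that the admissible switch of $a$ and $b$ does not decrease $w$.

If $a$ and $b$ have the same color, exchanging their partners in the gluing gives a bijection. If $\iota a$ and $\iota b$ have the same color, apply this to them instead, since their switch is the same as that of $a$ and $b$.

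In the remaining case we may assume that $a,\iota a$ are black and $b,\iota b$ are white. The path from $b$ then has a first interior vertex, which is black. Let $c$ be the half-edge by which the path leaves this vertex, and exchange the partners of the black half-edges $a$ and $c$. The new paths join $a$ to $\iota b$ and $b$ to $\iota a$. The same rule recovers $c$ from the new gluing, so the operation is injective.
\end{proof}

We next record two properties of kernel ensembles. Both are proved in the appendix. Call a set $S\subseteq H$ \emph{closed} if $\sigma S=\iota S=S$, and \emph{thin} if $|\sigma S\setminus S|$ and $|\iota S\setminus S|$ are both at most $|S|/100$.

\begin{lemma}\label{lem:thin}
There are absolute constants $C_0\ge3$ and $c_0>0$ such that the following hold, with $\varepsilon=1/(eC_0)$.
\begin{itemize}
\item[(a)] For $1\le s\le\varepsilon m$, the expected number of thin sets of size $s$ is at most $(C_0s/m)^{s/8}$. This bound decreases with $s$.
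\item[(b)] The probability that some closed set $S$ has $\varepsilon m\le|S|\le m/2$ is $O(e^{-c_0m})$.
\end{itemize}
\end{lemma}

Write $\sigma=\sigma_\bullet\sigma_\circ$, where $\sigma_\bullet$ moves only black half-edges and $\sigma_\circ$ only white ones, and put $\pi=\sigma_\circ\iota$. For $i=0,1$, let $Y_i$ be the number of cycles of $\pi$ with exactly $i$ black elements. Set $Y=Y_0+Y_1$.

\begin{lemma}\label{lem:Y}
We have $\PP(Y\ge3t)\le4^t/t!$ for every integer $t\ge1$. If $m$ is large, then $\PP(Y_0=0)\ge1/20$.
\end{lemma}

In particular, $\EE R^Y=O(1)$, and $\EE[R^Y;Y>\log^2m]$ decays faster than any power of $m$. Define
\[
G_H(x)=\binom{x+N-1}{N}\,\EE\,x^{Y_0}.
\]

\begin{proposition}\label{prop:gf}
In any kernel ensemble and for $r\le R$, we have $\EE\,r^K=O(m^{r-1})$ and
\begin{equation}\label{eq:gf}
\EE[x^K;\Conn]=G_H(x)+(-1)^{\beta+1}G_H(-x)+O(m^{r-8/7}).
\end{equation}
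In particular, $\PP(\Conn)=1-O(m^{-1/7})$.
\end{proposition}

\begin{proof}
We first ignore connectedness. Let $\tau$ be a uniform permutation of $\Hb$, independent of $\iota$. By invariance, $K$ has the same distribution as
\[
\kappa(\tau\sigma_\bullet\tau^{-1}\pi)=Y_0+\kappa(\tau\sigma_\bullet\tau^{-1}\pi_\bullet).
\]
Here $\pi_\bullet$ is the first-return permutation of $\pi$ on $\Hb$, and the cycles on the right are counted in $\Hb$. The permutation $\pi_\bullet$ has $Y_1$ fixed points, and $\sgn(\sigma_\bullet\pi_\bullet)=(-1)^{N+\beta+1+Y_0}$.

Condition on $\iota$ and apply Lemma~\ref{lem:char}. If $Y\le\log^2m$, then, since $\binom xN=(-1)^N\binom{-x+N-1}{N}$, the conditional expectation is
\[
x^{Y_0}\binom{x+N-1}{N}+(-1)^{\beta+1}(-x)^{Y_0}\binom{-x+N-1}{N}+O(R^{Y}m^{r-8/7}).
\]
If $Y>\log^2m$, both the conditional expectation and these two main terms are $O(R^Ym^{R-1})$. By Lemma~\ref{lem:Y}, this case contributes $O(m^{-2})$. Thus $\EE\,x^K$ equals the right side of~\eqref{eq:gf}, and $\EE\,r^K=O(m^{r-1})$.

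It remains to bound the contribution of the disconnected maps. Each has a closed set $S$ with $3\le|S|\le m/2$. Let $s_0=8\lceil R^2+5\rceil$. By Lemma~\ref{lem:thin}, a closed set with $s_0<|S|\le m/2$ exists with probability $O(m^{-R^2-4})$. Since $\EE R^{2K}=O(m^{R^2})$, the Cauchy--Schwarz inequality shows that this event contributes $O(m^{-2})$.

Now fix a closed set $S$ with $|S|\le s_0$ and condition on its edges. The matching on $H\setminus S$ still satisfies~\eqref{eq:rule}, and $S$ contains at most $s_0$ faces. So the conditional expectation of $r^K$ is $O(m^{r-1})$. By Lemma~\ref{lem:thin}(a), the expected number of such sets is $O(m^{-3/8})$. This proves~\eqref{eq:gf}. The last assertion is the case $x=1$, as $G_H(1)=1$ and $G_H(-1)=0$.
\end{proof}

We can now count the maps with few faces. We write $(j)_i=j(j-1)\cdots(j-i+1)$.

\begin{theorem}\label{thm:asymptotic}
For all $\eta,\mu$ with $\beta\ge2$, there is an entire function $\psi(x)=\sum_i\psi_ix^i$ with $\psi(1)=1$ and the following properties. For each fixed $R$ and large $\beta$, it is bounded on $|x|\le R$ and bounded below by a positive constant on $[0,R]$, uniformly in $\eta$ and $\mu$. With $G(x)=x\beta^{x-1}\psi(x)$,
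\begin{equation}\label{eq:poly}
\sum_kp_kx^k=G(x)+(-1)^{\beta+1}G(-x)+O(\beta^{r-8/7})\qquad(r\le R).
\end{equation}
Moreover, for $1\le k\le RL$ with $k\equiv\beta+1\pmod2$,
\begin{equation}\label{eq:coef}
p_k=\frac2\beta\,\frac{L^{k-1}}{(k-1)!}\Big(u_{k-1}+O(\beta^{-1/8})\Big),
\end{equation}
where $u_j=\sum_i\psi_i\,(j)_i\,L^{-i}=\psi(j/L)+O(1/L)$.
\end{theorem}

\begin{proof}
For a kernel ensemble, $G_H(x)=x\beta^{x-1}\psi_H(x)$ with
\[
\psi_H(x)=\EE[x^{Y_0}]\;\beta^{1-x}\prod_{i=2}^N\Big(1+\frac{x-1}{i}\Big).
\]
As $\beta\le N\le6\beta$, we have $\sum_{i=2}^N1/i=L+O(1)$. Hence $\beta^{1-x}$ times the product is bounded on $|x|\le R$ and bounded below on $[0,R]$. By Lemma~\ref{lem:Y}, so is $\EE\,x^{Y_0}$. Divide~\eqref{eq:gf} by $\PP(\Conn)$ and take the convex combination of Lemma~\ref{lem:kernel}. This gives~\eqref{eq:poly}, with $\psi$ the same combination of the $\psi_H$.

The coefficient of $x^k$ in $G$ is $\beta^{-1}L^{k-1}u_{k-1}/(k-1)!$. Cauchy's inequality on the circle $r=k/L$ bounds the coefficient of the error term by
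\[
O\big(\beta^{-8/7}(eL/k)^k\big)=O\big(\beta^{-8/7}\sqrt k\,L^k/k!\big),
\]
and~\eqref{eq:coef} follows. Finally, boundedness on $|x|\le2R$ gives
\begin{equation}\label{eq:psi}
\psi_i=O\big((2R)^{-i}\big).
\end{equation}
Together with $|(j)_i-j^i|\le i^2j^{i-1}$, this yields the estimate for $u_j$.
\end{proof}

\begin{proposition}[Average genus]
The genus of a uniformly chosen connected bicolored map of type $(\eta,\mu)$ has mean $(\beta-L)/2+O(1)$ and variance $L/4+O(1)$.
\end{proposition}

\begin{proof}
On the disc $|x-1|\le1/L$, equation~\eqref{eq:poly} gives $\sum_kp_kx^k=G(x)+O(\beta^{-1/7})$. By Cauchy's inequality, the first two derivatives at $x=1$ agree with those of $G$ up to $O(L^2\beta^{-1/7})$. Hence the number of faces has mean and variance $L+O(1)$.
\end{proof}

\section{Log-concavity and unimodality}\label{sec4}

In this section, $k$ always has the parity of $\beta+1$. We begin with the range covered by Theorem~\ref{thm:asymptotic}.

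\begin{theorem}[Log-concavity]\label{thm:logconcave}
Fix $A\ge1$. If $\beta$ is large enough in terms of $A$ alone, then for all $\eta$ and $\mu$,
\[
p_k^2>p_{k-2}\,p_{k+2}>0\qquad(3\le k\le AL).
\]
The maps with more than $AL$ faces form a fraction $O(\beta^{1-A\log2})$ of all the maps.
\end{theorem}

\begin{proof}
Take $R=A+1$. Let $\Delta$ be the forward difference in $j$. From $\Delta(j)_i=i\,(j)_{i-1}$ and~\eqref{eq:psi}, we get $\Delta u_j=O(L^{-1})$ and $\Delta^2u_j=O(L^{-2})$ for $0\le j\le RL$. In this range $u_j$ is bounded above and below by positive constants. Hence~\eqref{eq:coef} gives
\begin{align}
\frac{p_{k+2}}{p_k}&=\frac{L^2}{k(k+1)}\big(1+O(L^{-1})\big)&&(1\le k\le AL),\label{eq:ratio}\\
\frac{p_k^2}{p_{k-2}\,p_{k+2}}&=\frac{k(k+1)}{(k-1)(k-2)}\big(1+O(L^{-2})\big)&&(3\le k\le AL).\notag
\end{align}
The last fraction is at least $1+4/k\ge1+4/(AL)$, which outweighs the error. The second assertion follows from $\sum_kp_k2^k=O(\beta)$.
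\end{proof}

We turn to the tail, which we treat in one kernel ensemble at a time. Put
\[
q_k=\PP(K=k,\ \Conn).
\]
Until the end of the proof of Proposition~\ref{prop:tail}, $A_0$ is a sufficiently large absolute constant, $m$ is sufficiently large, and
\[
A_0\log m\le k\le\beta+1 .
\]
First we need a crude lower bound.

\begin{lemma}\label{lem:lower}
We have $q_k\ge m^{-3k}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:gf}, $\EE\,2^K=O(m)$, so $\PP(K\le k,\ \Conn)\ge1/2$. We show that any connected matching with $K\le k$ can be turned into a connected one with $K=k$ by fewer than $k$ admissible switches. A given matching can be reached in this way from at most $m^{2k}$ matchings, so~\eqref{eq:rule} then gives $1/2\le m^{2k}q_k$.

Choose a spanning tree and list the $2\beta$ half-edges outside it in their cyclic order around the tree. However these half-edges are matched, the map is connected. It has as many faces as the one-vertex map obtained by contracting the tree.

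Repeat the following step. Choose consecutive entries $h,h'$ of the list, of different colors if both colors still occur. If they are not already paired, pair them by switching $\iota h$ and $h'$. Then remove both from the list.

The switch is admissible. Indeed, if $\{h,\iota h\}$ is mixed, then both colors occur in the list, and so $\iota h$ and $h'$ have the same color. Deleting a loop with consecutive ends from a one-vertex map removes exactly one face. Hence, after $k-1\le\beta$ steps, the map has at least $k$ faces. Each switch changes $K$ by $0$ or $\pm2$, so $K=k$ at some stage.
\end{proof}

Regard a face $f$ as a subset of $H$, and let $\partial f=\{a\in f:\iota a\notin f\}$. Put
\[
\Theta=\frac{k}{200\log m}.
\]
A face is \emph{short} if $|f|\le4m/k$. A short face is \emph{good} if $|\partial f|\ge|f|/\Theta$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:good}
With probability at least $q_k/2$, the map is connected, has $k$ faces, and at least $k/2$ of them are good.
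\end{lemma}

\begin{proof}
Consider a connected map with $k$ faces. Fewer than $k/4$ of its faces are not short. Every face has $\partial f\ne\emptyset$, since otherwise it would be a closed set. So every bad face has $|f|>\Theta$. If $k>m^{2/3}$, then $\Theta>4m/k$ and no face is bad.

Suppose that $k\le m^{2/3}$ and that at least $k/4$ faces are bad. Let $S$ be the union of $\lfloor\varepsilon k/4\rfloor$ bad faces. As $\Theta\ge A_0/200$ and $A_0$ is large,
\[
200k\le|S|\le\varepsilon m,\qquad|\iota S\setminus S|\le|S|/\Theta\le|S|/100 .
\]
Since $\sigma\iota S=S$, we have $|\sigma S\setminus S|=|S\setminus\iota S|=|\iota S\setminus S|$. Thus $S$ is thin. By Lemma~\ref{lem:thin}(a), such a set exists with probability at most
\[
m\,(200C_0k/m)^{25k}\le m\cdot m^{-25k/4}\le m^{-4k}.
\]
This is at most $q_k/2$ by Lemma~\ref{lem:lower}.
\end{proof}

The next proposition is the key step. Its switching attaches a good face to another face. The point is that the result can be undone in few ways once the length of the good face is known.

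\begin{proposition}\label{prop:tail}
We have $q_k\le q_{k-2}/2$.
\end{proposition}

\begin{proof}
For a matching $\iota$, let $U$ consist of all half-edges except the white ends of mixed edges. Then $|U|\ge m/2$, and every switch of two elements of $U$ is admissible.

Along a face, $\phi(a)$ and $a$ have different colors exactly when $a$ lies in a mixed edge. So a face $f$ contains equally many black and white ends of mixed edges. A mixed edge with both ends in $f$ contributes one of each, so the same is true of $\partial f$. It follows that
\[
|\partial f\cap U|\ge|\partial f|/2 .
\]

Consider the triples $(\iota,a,b)$ in which $\iota$ is connected with $k$ faces, $a\in\partial f\cap U$ for a good face $f$, and $b\in U\setminus(f\cup\iota f)$. Give such a triple the weight $\PP(\iota)/|f|$, and let $T$ be the total weight. There are at least $m/2-8m/k\ge m/4$ choices for $b$. By Lemma~\ref{lem:good},
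\begin{equation}\label{eq:forward}
T\ge\frac{q_k}{2}\cdot\frac k2\cdot\frac1{2\Theta}\cdot\frac m4\ge6\,q_k\,m\log m .
\end{equation}

Let $\iota'$ be the result of switching $a$ and $b$. Its face permutation is
\[
\phi'=\phi\,(a\;b)\,(\iota a\;\iota b).
\]
As $a$ and $b$ lie in different faces, $\phi\,(a\;b)$ has $k-1$ cycles. Hence $\iota'$ has $k$ or $k-2$ faces. None of $b,\iota a,\iota b$ lies in $f$. Thus $\phi'$ agrees with $\phi$ on $f\setminus\{a\}$, while $\phi'(b)=\phi(a)$. Therefore
\begin{equation}\label{eq:recover}
a=(\phi')^{|f|}(b).
\end{equation}

This identity has two consequences. First, both new edges lie in the same component of $\iota'$. Switching back leaves any other component untouched and produces a connected map, so $\iota'$ is connected. Second, the triple is determined by $\iota'$, $b$ and $|f|$. Since $\PP(\iota)\le\PP(\iota')$, we obtain
\[
T\le(q_k+q_{k-2})\,m\sum_{j=1}^m\frac1j\le2\,(q_k+q_{k-2})\,m\log m .
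\]
Comparison with~\eqref{eq:forward} completes the proof.
\end{proof}

We are ready for the main theorem.

\begin{theorem}[Unimodality]\label{thm:unimodal}
There is an absolute constant $\beta_0$ such that, for every $n$ and all $\eta,\mu\vdash n$ with $n-\ell(\eta)-\ell(\mu)+1\ge\beta_0$, the sequence
\[
B^0(\eta,\mu),\ B^1(\eta,\mu),\ B^2(\eta,\mu),\ \ldots
\]
is unimodal. Its maximum is attained at $g=(\beta-\log\beta)/2+O(1)$.
\end{theorem}

\begin{proof}
Every ensemble in Lemma~\ref{lem:kernel} has $2\beta\le m\le6\beta$. For large $\beta$, Proposition~\ref{prop:tail} therefore gives
\[
p_k\le p_{k-2}/2\qquad(k\ge2A_0L).
\]
Apply Theorem~\ref{thm:logconcave} with $A=3A_0$. The ratios $p_{k+2}/p_k$ are decreasing for $k\le3A_0L$. The two ranges overlap, so $p_k$ first increases and then decreases. By~\eqref{eq:ratio}, the change takes place at $k=L+O(1)$. It remains to substitute $k=\beta+1-2g$.
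\end{proof}

\begin{corollary}
The sequence $B^g(\eta,\mu)$ is unimodal for all but finitely many pairs $(\eta,\mu)$ in which the parts of $\eta$ are at least three and the parts of $\mu$ are at least two. In particular, for all but finitely many lists of face lengths at least three, the number of rooted maps with these face lengths is unimodal in the genus.
\end{corollary}

\begin{proof}
Here $\beta>n/6$. For the second assertion, take $\mu=[2^{n/2}]$ and read $\eta$ as the face lengths. The number of rooted maps is then $B^g(\eta,\mu)/(n-1)!$.
\end{proof}

Two parts of the conjecture of Bai and Chen remain. One is the case $\beta<\beta_0$, in which the sequences have bounded length; we have not computed $\beta_0$. The other is log-concavity at the terms with many more than $\log\beta$ faces, where we have proved only that each term is at most half of the one of the next genus.

\appendix
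\section{Estimates for kernel ensembles}

We first bound the probability of a single edge.

\begin{lemma}\label{lem:step}
Condition on the presence of some edges, which leave $N'$ black and $M'$ white half-edges unmatched. Then two given unmatched white half-edges are paired with probability at most $1/(N'+M'-1)$. Without conditioning, $t\le m/8$ given edges are all present with probability at most $(4/m)^t$.
\end{lemma}

\begin{proof}
Let $h,h'$ be white and unmatched. By symmetry, all white partners of $h$ are equally likely. If $\iota h=h'$ and $a$ is black and unmatched, then the switch of $h'$ and $a$ is admissible. It maps the matchings with $\iota h=h'$ injectively to matchings with $\iota h=a$. So $h'$ is a least likely partner of $h$, which is the first claim.

An edge with a black end has conditional probability at most $1/(N'-1)$, by symmetry among the black half-edges. As long as fewer than $m/8$ edges have been exposed, and at most $t-1$ of them, we have $N'-1\ge m/2-2(t-1)-1\ge m/4$. The second claim follows by exposing the edges one at a time.
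\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
(a) Put $\delta=1/100$ and let $s\le m/8$. A set $S$ of size $s$ is determined by the two sets $\sigma S\setminus S$ and $S\setminus\sigma S$, which have equal size, and by the cycles of $\sigma$ that it contains entirely. There are at most $s/3$ such cycles, out of at most $m/3$. So the number of sets with $|\sigma S\setminus S|\le\delta s$ is at most
\[
(em/s)^{s/3}\,\big(em/(\delta s)\big)^{2\delta s}.
\]
If $|\iota S\setminus S|\le\delta s$, then $S$ contains at least $t=\lceil(1-\delta)s/2\rceil$ edges. There are at most $(2es)^t$ ways to choose $t$ pairs in $S$. By Lemma~\ref{lem:step}, the event has probability at most $(8es/m)^t$. Since $(1-\delta)/2-1/3-2\delta>1/8$, the product of the two bounds is at most $(C_0s/m)^{s/8}$ for a suitable $C_0\ge3$. This function decreases for $s\le\varepsilon m$, and $\varepsilon<1/8$.

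(b) Consider the sets with $i$ black and $j$ white elements. Let $I$ be the binary entropy in natural logarithms, and put $J=N\,I(i/N)+M\,I(j/M)$, omitting the second term if $M=0$. For $y,z>0$ and $d\ge3$, we have
\[
1+y^d\le(1+y^3)^{d/3},\qquad1+yz\le(1+y^2)^{1/2}(1+z^2)^{1/2}.
\]
Hence the numbers of such sets that are invariant under $\sigma$ and under $\iota$ are at most
\[
y^{-i}z^{-j}(1+y^q)^{N/q}(1+z^q)^{M/q},
\]
with $q=3$ and $q=2$ respectively. The infimum over $y$ and $z$ is $e^{J/q}$. By invariance of $\PP$, the expected number of closed sets of this kind is at most
\[
\frac{e^{J/3}\,e^{J/2}}{\binom Ni\binom Mj}\le(m+1)^2e^{-J/6}.
\]
Now $J\ge\min(i,N-i)+\min(j,M-j)$. So, outside an event of exponentially small probability, every closed set differs from one of $\emptyset,\Hb,\Hw,H$ in at most $\varepsilon m/100$ elements.

If such a closed set has $\varepsilon m\le|S|\le m/2$, then $S$ or its complement is that close to $\Hw$. It follows that $M\ge\varepsilon m/2$ and that there are at most $\varepsilon m/100$ mixed edges. On the other hand, when $M\ge\varepsilon m/2$ we can expose the partners of $\lfloor\varepsilon m/8\rfloor$ unmatched white half-edges in turn. By Lemma~\ref{lem:step}, each partner is black with conditional probability at least $N'/(N'+M'-1)\ge1/3$. By Chernoff's bound, it is exponentially unlikely that there are so few mixed edges.
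\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
Call an edge white if both of its ends are white. A \emph{curl} is a sequence $(h_1,\ldots,h_\ell)$ of half-edges lying in $\ell\ge1$ distinct white edges, with $h_{i+1}=\phi(h_i)$ for $i<\ell$, such that
\[
\phi(h_\ell)=h_1\quad\text{(first kind)}\qquad\text{or}\qquad\phi(h_\ell)=\sigma^{-1}h_1\quad\text{(second kind)}.
\]
In the second case, $\sigma^{-1}h_1$ is called the \emph{stem}. Note that $\pi$ and $\phi$ agree on every half-edge whose partner is white.

Suppose that $\pi$ leads from $\iota h$ to a white half-edge $h$, and that all the half-edges strictly between them lie in white edges. This stretch begins with $\sigma h\ne h$, so it is not empty. If it meets no edge twice, it is a curl with stem $h$. Otherwise, we pass to the shorter stretch between the two ends of a repeated edge. In the end we find a curl of the second kind that does not use the edge of its stem. This gives two facts.
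\begin{itemize}
\item A cycle counted by $Y_1$ contains a curl. Indeed, its black element is $\iota h$ for some white $h$, and the cycle leads from $\iota h$ to $h$ through white edges.
\item A cycle counted by $Y_0$ is either a curl of the first kind or meets some edge twice. In the latter case it contains two disjoint curls of the second kind, each with its stem in a white edge that the curl does not use.
\end{itemize}

Next we count curls. Condition on the presence of some white edges, and call the other edges new. Consider the curls of a given kind whose first edge is new and which use exactly $j$ new edges. Choose $h_1$ in at most $M$ ways and follow $\phi$, exposing edges when necessary. By Lemma~\ref{lem:step} and $M\le N$, each of the first $j-1$ new edges is white with conditional probability at most $1/2$.

At the $j$th new edge there is at most one possible partner. Indeed, from there the walk must reach $h_1$, or $\sigma^{-1}h_1$, through edges that are already exposed. The partner is found by walking backwards from this target until an unmatched half-edge is met. So the expected number of these curls is at most
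\begin{equation}\label{eq:curl}
\frac{M\,2^{1-j}}{m'-1},
\end{equation}
where $m'\ge N+1$ is the number of unmatched half-edges just before the last exposure. Summing over $j$ and both kinds, we get at most $4$.

If $Y\ge3t$, there are $3t$ curls with no half-edge in common. The first edge of each is used by at most one of the others. The resulting conflict graph has an orientation with out-degrees at most one, so it is $3$-colorable. Hence there are $t$ curls none of which uses the first edge of another, and they can be listed in $t!$ orders. By successive conditioning, the expected number of such lists is at most $4^t$. This proves the first assertion.

For the second, apply~\eqref{eq:curl} without conditioning. The factor $M/(m'-1)=M/(m-2j+1)$ is at most $1$ whenever $2j\le M$, and at most $1/2+o(1)$ for fixed $j$. A cycle that is a curl of the first kind with $j$ edges is counted $j$ times. So the expected number of these cycles is at most
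\[
\sum_{j\ge1}\frac{2^{-j}}{j}+o(1)=\log2+o(1).
\]
For a curl of the second kind, requiring the stem to lie in a further white edge costs a factor of at most $1/2$. The expected number of such curls is thus at most $1/2+o(1)$, and each remaining cycle counted by $Y_0$ contains two of them. Altogether,
\[
\EE\,Y_0\le\log2+\tfrac14+o(1)<\tfrac{19}{20}
\]
for large $m$, and therefore $\PP(Y_0=0)\ge1/20$.
\end{proof}

\end{document}
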